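\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[algo2e,ruled,linesnumbered,vlined]{algorithm2e}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Otil}{\tilde{O}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Simple Dynamic Minimum Cuts via Cluster Hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen, Goranci, Henzinger, Peng and Saranurak [FOCS'20] that all-pairs maximum flows and minimum cuts in a fully dynamic graph can be approximated within $\Otil(\log n)$ in $\Otil(m^{2/3})$ time per operation, or in $\Otil(n^{2/3})$ time after sparsification.

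The earlier proofs maintain $j$-trees built from low-stretch spanning trees. Ours uses neither. We carve the graph into nested balls, write the vertices in an array, and contract intervals of this array. An update cuts the array at $O(\log n)$ precomputed positions. The only results we quote are a dynamic cut sparsifier and a static flow solver, both of which the earlier proofs also use.

The approximation ratio improves to $O(\log n)$, and the $\Otil(m^{2/3})$ bound also holds against an adaptive adversary.
\end{abstract}

\section{Introduction}

A fully dynamic graph algorithm answers queries about a graph while edges are inserted and deleted. Flows and cuts are among the harder quantities to maintain in this way, because one update can reroute many paths at once. For exact maximum flow in capacitated undirected graphs, there is a conditional lower bound of $n^{1-o(1)}$ time per update~\cite{Dah16}. Sublinear algorithms therefore aim at approximation.

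Chen, Goranci, Henzinger, Peng and Saranurak~\cite{CGH20} gave the first algorithm for all-pairs max-flow/min-cut with sublinear update and query time and a nearly logarithmic ratio. They maintain Madry's decomposition of a graph into $j$-trees~\cite{Mad10}, which are rooted forests together with a small graph on the roots. Goranci, Henzinger, Kiss, Momeni and Z\"ocklein~\cite{GHK26} recently streamlined this construction, and theirs is the simplest proof we know of. Both proofs start from low-stretch spanning trees, whose construction is a substantial theorem in itself. Both must then decide how to cut and re-root a forest, as the graph changes, so that it still embeds into the graph with low congestion.

In this paper we show that spanning trees, and the forests derived from them, can be dropped. A hierarchy of balls suffices, and the dynamic part of our algorithm splits intervals of an array. We obtain the following results.\footnote{$\Otil(\cdot)$ hides factors polylogarithmic in $n$, except that $\Otil(\log n)$ stands for $\log n\cdot\poly(\log\log n)$.}
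\begin{enumerate}
\item Fully dynamic all-pairs max-flow/min-cut with ratio $O(\log n)$, amortized update time $O(m^{2/3})$ and query time $\Otil(m^{2/3})$, against an oblivious adversary (Theorem~\ref{thm:main}). This implies \cite[Theorem~6.1]{CGH20}, which has ratio $\Otil(\log n)$, update time $O(m^{2/3}\log^7 n)$ and query time $\Otil(m^{2/3})$.
\item The same update and query bounds with $n$ in place of $m$ (Corollary~\ref{cor:sparse}). This implies \cite[Corollary~6.2]{CGH20}.
\item The bounds of the first item against an adaptive adversary (Theorem~\ref{thm:adaptive}). The bound in~\cite{CGH20} for this case is $\Otil(m^{3/4})$.
\end{enumerate}
Together these cover the first of the three results announced in~\cite{CGH20}. The other two, on distances and effective resistances, are separate theorems that we do not treat.

\subsection{Related work}

\paragraph{Previous results on dynamic flows and cuts.}
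The proof in~\cite{CGH20} combines Madry's decomposition with skeleton trees, dynamic trees and explicit routing paths for the non-tree edges. The proof in~\cite{GHK26} replaces Madry's bucketing by a direct bound on the width of the multiplicative weights oracle. It obtains its $j$-trees from the branch-free root sets of~\cite{CKL22}, and it avoids rerouting. It also iterates the construction to reach update time $n^{\epsilon}$ with a polylogarithmic ratio. Expander hierarchies give update time $n^{o(1)}$ with ratio $n^{o(1)}$~\cite{GRST21,BCK24}.

\paragraph{Ideas taken from earlier work.}
The outer loop of our algorithm is that of~\cite{CGH20}: rebuild periodically, make the endpoints of updated edges terminals, sparsify a small core graph, and sample at query time. The passage from edge lengths to edge loads by multiplicative weights is due to R\"acke~\cite{Rac08}; see also~\cite{AF09}. Setting aside the most congested edges to save iterations is due to Madry~\cite{Mad10}, and we do it in the direct manner of~\cite{GHK26}. Our total time per phase matches that of~\cite{GHK26}, so the adaptive time bound should also be obtainable from their construction. Representing subtrees by intervals is a familiar device in connectivity oracles~\cite{DP10}.

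What is new here is the vertex sparsifier that replaces the $j$-tree, together with its analysis (Section~\ref{sec:blocks}).

\paragraph{Tree embeddings.}
Ball carving with exponential radii is due to Bartal~\cite{Bar96}. Logarithmic distortion, obtained by letting ratios of ball sizes telescope over the scales, is due to Fakcharoenphol, Rao and Talwar~\cite{FRT04}; see also~\cite{Bar04,ABN11}. Lemma~\ref{lem:one} is a variant of these results, and we claim no novelty for its bound. We prove it because we need connected clusters and near-linear time together. To avoid estimating ball sizes, we let the rate of the exponential grow with the number of steps taken. For spanning trees, the best stretch known to us in near-linear time is $O(\log n\log\log n)$~\cite{AN19}. Stretch $O(\log n)$ was recently achieved, but not in near-linear time~\cite{Haj26}. Doing without spanning trees is thus also what improves the ratio.

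\subsection{Technical Overview}

We work in phases of $k$ updates and call the endpoints of updated edges \emph{terminals}. The aim is to contract the graph to $\Otil(k)$ vertices without losing too much in a minimum $s$-$t$ cut $S$.

At the start of a phase we build a hierarchy of connected clusters of depth $O(\log n)$. The center of each cluster is joined to the center of its parent by a path inside the parent, its \emph{link}. A cluster that contains a terminal is simply given up. Every other cluster follows its link, stopping early if it meets a terminal. By following links upwards, each non-terminal reaches a terminal or the center of a cluster that was given up. We contract vertices with the same destination.

Two observations make this work. First, the vertices can be ordered so that the destination changes at only $O(\log n)$ positions per terminal, and these positions are known in advance. Second, $S$ can be made to respect the contraction by taking its symmetric difference with each cluster whose link ends on the other side of $S$ from where it starts. The boundary of that cluster is charged to an edge of the link that crosses $S$. Links stop at terminals, so this is never an updated edge. Giving up clusters and shortening links can only lower the charges, so nothing has to be repaired during a phase.

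It remains to make the charges small. With $\Otil(m/k)$ hierarchies, each edge is charged $O(\log n)$ times its capacity on average, provided that each hierarchy may exempt $2k$ edges. We make the endpoints of those edges terminals too. One hierarchy costs $\Otil(m)$ time per phase, so updates take $\Otil(m^2/k^2)$ amortized time. Queries take $\Otil(k)$ time, and $k\approx m^{2/3}$ balances the two.

\section{Fully-Dynamic All-Pairs Max-Flow/Min-Cut}

In this section we prove the main theorem. We write $\lambda(s,t)$ for the capacity of a minimum $s$-$t$ cut, which is also the maximum flow value. We let $m\le\poly(n)$ be the current number of edges, or $n$ if that is larger. The analysis in~\cite{CGH20} likewise uses $n=O(m)$.

\begin{theorem}\label{thm:main}
Let $G=(V,E,c)$ be an undirected graph whose capacities always lie in $[1,U]$, where $U=\poly(n)$. After $\Otil(m^{4/3})$ preprocessing time, a randomized data structure supports the following operations, with high probability against an oblivious adversary.
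\begin{enumerate}
\item $\textsc{Insert}(u,v,c)$ and $\textsc{Delete}(e)$ take $O(m^{2/3})$ amortized time.
\item $\textsc{MinCut}(s,t)$ takes $\Otil(m^{2/3})$ time, without amortization. It returns a value $\hat\lambda$ with
\[
\lambda(s,t)\le\hat\lambda\le O(\log n)\cdot\lambda(s,t).
\]
On request, either side $S$ of an $s$-$t$ cut of capacity at most $\hat\lambda$ is then listed in $O(|S|)$ time.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:sparse}
The same guarantees can be achieved with $\Otil(m+n^{4/3})$ preprocessing time, $O(n^{2/3})$ amortized update time and $\Otil(n^{2/3})$ query time.
\end{corollary}

\subsection{Cuts, Cut Sparsifiers and a Flow Solver}

A set $S\subseteq V$ \emph{separates} two vertices if it contains exactly one of them. An \emph{$s$-$t$ cut} is a set that separates $s$ and $t$. An edge \emph{crosses} $S$ if $S$ separates its endpoints, and $c_G(S)$ is the total capacity of such edges. An edge that crosses a symmetric difference $A\sd B$ crosses $A$ or $B$, so
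\begin{equation}\label{eq:triangle}
c_G(A\sd B)\le c_G(A)+c_G(B).
\end{equation}
Parallel edges are allowed. We assume that $n$ exceeds a large constant and that the sequence of operations has polynomial length. Operations on real numbers, including drawing a random one, take unit time.

We may assume that $G$ is always connected. To arrange this, add a permanent path through all vertices, with edges of capacity $n^{-2}$. This adds less than $1/n$ to every cut, so a positive $\lambda(s,t)$ at most doubles. If $\lambda(s,t)=0$, an $O(\log n)$-approximation in the new graph is below $1$. A cut of capacity below $1$ is crossed by no original edge, so in that case we report $0$. Finally, rescale the capacities to lie in $[1,\poly(n)]$ again.

A \emph{sparsifier} of an $n$-vertex graph $G$ is a reweighted subgraph $G'$ with $\Otil(n)$ edges and polynomially bounded capacities such that $c_G(S)\le c_{G'}(S)\le 2c_G(S)$ for all $S$. We quote two results, both for graphs with polynomially bounded capacities.

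\begin{lemma}[\cite{ADK16}]\label{lem:sparsifier}
Against an oblivious adversary, a sparsifier of a graph under edge insertions and deletions can be maintained explicitly, with high probability, in $\Otil(1)$ worst-case time per update.
\end{lemma}

\begin{lemma}[\cite{Pen16}]\label{lem:solver}
In a static graph, an $s$-$t$ cut of capacity at most $2\lambda(s,t)$ can be found with high probability in $\Otil(m)$ time.
\end{lemma}

\subsection{Cluster Hierarchies as Vertex Sparsifiers}\label{sec:blocks}

\begin{definition}\label{def:hierarchy}
A \emph{hierarchy} of depth $L$ for a connected graph $G$ is a sequence $\cC_0,\dots,\cC_L$ of partitions of $V$, each refining the next, where $\cC_0$ consists of singletons and $\cC_L=\{V\}$. The parts of $\cC_i$ are the \emph{clusters of level $i$}. Equal sets on different levels count as different clusters. Each cluster $C$ comes with a spanning tree $T_C$ of $G[C]$, rooted at its \emph{center} $z_C$.

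If $C$ has level $i<L$, its \emph{parent} is the cluster $D\supseteq C$ of level $i+1$, and its \emph{link} $\pi_C$ is the path from $z_C$ to $z_D$ in $T_D$. The \emph{load} of an edge $f$ is
\[
w(f)=\sum_{C:\ f\in\pi_C}c_G(C).
\]
\end{definition}

For a cluster $D$ of positive level and a vertex $x\in D$, let $D[x]$ be the union of the children of $D$ whose links contain $x$. These are the children whose centers lie in the subtree of $x$ in $T_D$.

We write $V$ in an array recursively, listing the children of each cluster $D$ in the order in which a preorder traversal of $T_D$ visits their centers. Every cluster is then an interval of the array. So is every nonempty $D[x]$, because a subtree is consecutive in preorder. The values $c_G(C)$ are found by one pass over the edges per level. The loads and the ends of all these intervals then follow from subtree sums and prefix sums in each $T_D$. This takes $O(mL)$ time in total.

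\begin{definition}\label{def:blocks}
For a vertex $x$, let $\cI(x)$ consist of all clusters that contain $x$ and all nonempty sets $D[x]$. Let $K\subseteq V$ be a set of \emph{terminals}. Cut the array at both ends of every interval in $\bigcup_{x\in K}\cI(x)$, and call the resulting pieces \emph{blocks}. A cluster is \emph{open} if it contains a terminal, and \emph{closed} otherwise.
\end{definition}

Since $|\cI(x)|\le 2L+1$, there are $O(1+|K|L)$ blocks. Since $\{x\}\in\cI(x)$, each terminal is a block by itself. The next lemma shows that contracting the blocks gives a vertex sparsifier that survives arbitrary edge updates among the terminals.

\begin{lemma}\label{lem:rounding}
Fix a hierarchy for $G_0$, with loads $w$, and a nonempty terminal set $K$. Let $G$ arise from $G_0$ by inserting and deleting edges with both endpoints in $K$. Let $S$ be an $s$-$t$ cut, and let $F$ be the set of edges of $G_0$ that cross $S$ and have an endpoint outside $K$. Then some $s$-$t$ cut $S^*$ is a closed cluster or a union of blocks, and satisfies
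\[
c_G(S^*)\le c_G(S)+\sum_{f\in F}w(f).
\]
\end{lemma}

\begin{proof}
The top cluster is open, so every closed cluster $C$ has a link. Let $y_C$ be the first terminal on $\pi_C$, or the last vertex of $\pi_C$ if it has no terminal. Call a closed cluster $C$ \emph{bad} if $S$ separates $z_C$ and $y_C$. Let $S'$ be the symmetric difference of $S$ and all bad clusters.

If $C$ is bad, some edge of $\pi_C$ between $z_C$ and $y_C$ crosses $S$. The earlier endpoint of this edge is not a terminal, so the edge lies in $F$. Also $c_G(C)=c_{G_0}(C)$, because no updated edge touches $C$. Hence
\begin{equation}\label{eq:bad}
\sum_{C\text{ bad}}c_G(C)\le\sum_{f\in F}\ \sum_{C:\ f\in\pi_C}c_{G_0}(C)=\sum_{f\in F}w(f).
\end{equation}

We claim that $S'$ is a union of blocks. Terminals are singleton blocks, so consider a vertex $v\notin K$. Let $\{v\}=C_0\subseteq\dots\subseteq C_h$ be the closed clusters containing $v$. The parent $D$ of $C_h$ is the lowest open cluster containing $v$. For $i<h$, the link of $C_i$ lies in the closed cluster $C_{i+1}$, so $y_{C_i}=z_{C_{i+1}}$. Thus the bad clusters containing $v$ correspond to the changes of side of $S$ along the sequence
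\[
v=z_{C_0},\ z_{C_1},\ \dots,\ z_{C_h},\ y_{C_h}.
\]
By parity, $v\in S'$ if and only if $y_{C_h}\in S$.

The block of $v$ determines $D$, because every open cluster is a union of blocks. It also determines which terminals $x\in D$ satisfy $v\in D[x]$, and these are exactly the terminals on $\pi_{C_h}$. The vertex $y_{C_h}$ is the deepest of them in $T_D$, or $z_D$ if there are none. So $y_{C_h}$ depends only on the block of $v$, which proves the claim.

If $S'$ separates $s$ and $t$, take $S^*=S'$ and apply \eqref{eq:triangle} and \eqref{eq:bad}. Otherwise, since $S$ does separate them, so does some bad cluster. Take it as $S^*$ and apply \eqref{eq:bad}.
\end{proof}

\subsection{Initializing the Hierarchies}

We need hierarchies whose loads are small on average. As in~\cite{Rac08}, we obtain them from a statement about edge lengths. In both lemmas below, the output always has the stated properties, and only the running time is random.

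\begin{lemma}\label{lem:one}
Let $G$ be connected, with positive edge lengths $\ell$ whose ratios are at most $\poly(n)$. With high probability in $\Otil(m)$ time, we can compute a hierarchy of depth $O(\log n)$ whose loads satisfy
\[
\sum_{f}\ell(f)w(f)\le\alpha\sum_{e}\ell(e)c(e),\qquad\text{where }\alpha=O(\log n).
\]
\end{lemma}

\begin{lemma}\label{lem:many}
Let $G$ be connected with $m$ edges, let $1\le k\le m$, and put $N=\lceil (m/k)\ln m\rceil$. With high probability in $\Otil(Nm)$ time, we can compute hierarchies $\cH_1,\dots,\cH_N$ of depth $O(\log n)$, with loads $w_1,\dots,w_N$, and sets $X_1,\dots,X_N$ of at most $2k$ edges each, such that
\[
\sum_{i:\ f\notin X_i}w_i(f)\le 5\alpha N\,c(f)\qquad\text{for every edge }f.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:many}]
Give each edge a weight $p(e)$, initially $1$. Write $P=\sum_e p(e)$ and $W=\alpha m/k$. In round $i$, obtain $\cH_i$ from Lemma~\ref{lem:one} with the lengths
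\[
\ell(e)=\frac{1+m\,p(e)/P}{c(e)}.
\]
Their ratios are at most $(m+1)U$, and $\sum_e\ell(e)c(e)=2m$. With $\rho_i(f)=w_i(f)/c(f)$, the lemma gives $\sum_f(1+mp(f)/P)\rho_i(f)\le2\alpha m$. In particular,
\[
\sum_f\rho_i(f)\le2\alpha m\qquad\text{and}\qquad\sum_f p(f)\rho_i(f)\le2\alpha P.
\]
Let $X_i=\{f:\rho_i(f)>W\}$. The first inequality gives $|X_i|\le2k$. For each $f\notin X_i$, multiply $p(f)$ by $1+\rho_i(f)/W$, which is at least $2^{\rho_i(f)/W}$. By the second inequality, $P$ grows by a factor of at most $1+2\alpha/W$.

The choice of $N$ gives $m\le e^{\alpha N/W}$. So after $N$ rounds, every edge $f$ satisfies
\[
2^{\sum_{i:\,f\notin X_i}\rho_i(f)/W}\le p(f)\le P\le m\,e^{2\alpha N/W}\le e^{3\alpha N/W}.
\]
Take logarithms and use $3/\ln2<5$.
\end{proof}

\begin{algorithm2e}[t]
\caption{$\textsc{Split}(D,i)$, for a cluster $D$ of level $i\ge1$}\label{alg:split}
$R\gets D$\;
\For{steps $j=1,2,\dots$ until $R=\emptyset$}{
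  Draw $z$ uniformly from $D$, and $Y$ exponentially with rate $\beta_j=2\ln(j+1)$\;
  \If{$z\in R$ and $Y\le1$}{
    $C\gets$ the vertices within distance $r=2^{i-2}(1+Y)$ of $z$ in $G[R]$\;
    Make $C$ a child of $D$, with its shortest-path tree from $z$ as $T_C$\;
    $R\gets R\setminus C$\;
  }
}
\end{algorithm2e}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
Scale the lengths so that the smallest is $2$, and let $L=\lceil\log_2(n\max_e\ell(e))\rceil=O(\log n)$. Give the top cluster $V$ any shortest-path tree, and split clusters from the top down by Algorithm~\ref{alg:split}. In a cluster $C$ of level $i$, every path to the root of $T_C$ has length at most $2^i$. In particular, the clusters of level $0$ are singletons.

Note that $\Pr[Y>1]=(j+1)^{-2}\le1/4$ in step $j$. Each step therefore removes any given vertex of $R$ with probability at least $3/(4|D|)$, and with high probability $O(|D|\log n)$ steps suffice. Dijkstra's algorithm finds a ball by scanning only the edges incident to it. So the construction takes $\Otil(m)$ time.

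Let $C_i(u)$ be the cluster of level $i$ containing $u$, and put $C_i(u)=\{u\}$ for $i<0$. Let $\tau_i(u)$ be the step at which $u$ leaves $R$ while $C_i(u)$ is split.

\emph{Vertices leave early.} Condition on $D=C_i(u)$. Let $b_j$ be the number of vertices within distance $2^{i-2}$ of $u$ in $G[R]$ just before step $j$, with $b_j=0$ once $u$ has left. Given the past, step $j$ removes $u$ with probability at least $3b_j/(4|D|)$. Since $u$ is removed only once, $\Ex\sum_jb_j\le\frac43|D|$.

In every outcome, the cluster $C_{i-3}(u)$ stays inside $R$ as long as $u$ does, and its own tree has diameter at most $2^{i-2}$. Hence $b_j\ge|C_{i-3}(u)|$ for all $j\le\tau_i(u)$. It follows that
\[
\Ex\Bigl[\tau_i(u)\cdot\frac{|C_{i-3}(u)|}{|C_i(u)|}\Bigr]\le\frac43 .
\]
By Jensen's inequality, $\Ex\ln\tau_i(u)\le1+\Ex\ln|C_i(u)|-\Ex\ln|C_{i-3}(u)|$. Summing over the levels gives
\begin{equation}\label{eq:early}
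\sum_{i=1}^L\Ex\ln\tau_i(u)\le L+3\ln n.
\end{equation}

\emph{Early balls rarely cut an edge.} Say that $e=uv$ is \emph{cut at level $i$} if $C_i(u)=C_i(v)$ and $C_{i-1}(u)\ne C_{i-1}(v)$. Consider step $j$ in the splitting of $C_i(u)$. Condition on the past and on $z$, and suppose that $u,v,z\in R$. Let $d$ be the distance from $z$ to $u$ in $G[R]$. The step removes $u$ and leaves $v$ only if $d\le r<d+\ell(e)$. The density of $r$ at any point $x$ is at most $2^{2-i}\beta_j\Pr[r\ge x]$, so this has probability at most $2^{2-i}\beta_j\,\ell(e)\Pr[r\ge d]$. If $r\ge d$, then either $u$ is removed or $Y>1$. Undoing the conditioning,
\[
\Pr[\text{step $j$ removes $u$ and leaves $v$ in $R$}]\le2^{2-i}\beta_j\,\ell(e)\Bigl(\Pr[\tau_i(u)=j]+\frac1{(j+1)^2}\Bigr).
\]
We have $\beta_j\le2+2\ln j$ and $\sum_j\beta_j/(j+1)^2=O(1)$. Summing over $j$ and over both endpoints gives
\begin{equation}\label{eq:cut}
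\Pr[e\text{ is cut at level }i]=O\bigl(2^{-i}\ell(e)\bigr)\cdot\bigl(1+\Ex\ln\tau_i(u)+\Ex\ln\tau_i(v)\bigr).
\end{equation}

\emph{The total load.} By definition, $\sum_f\ell(f)w(f)=\sum_Cc_G(C)\,\ell(\pi_C)$. An edge $e$ cut at level $i$ crosses two clusters on each level $h<i$ and no others. Their links have length at most $2^{h+1}$, so $e$ contributes at most $4\cdot2^ic(e)$ to the sum. By \eqref{eq:early} and \eqref{eq:cut}, its expected contribution is $O(\log n)\,\ell(e)c(e)$. For a suitable $\alpha=O(\log n)$, Markov's inequality shows that the required bound holds with probability at least $1/2$. We compute the loads and repeat the construction until it does.
\end{proof}

\subsection{Data Structure for Maintaining the Blocks}

The \emph{core} is the current graph with every block contracted, loops discarded, and parallel edges merged by adding their capacities. Its cuts are the unions of blocks, with the same capacities as in the current graph.

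\begin{lemma}\label{lem:core}
Let a graph with $m$ edges and a hierarchy of depth $O(\log n)$ be given, and let $1\le k\le m$. Starting from $K=\emptyset$, consider $O(k)$ operations, each of which adds a terminal or updates an edge between two terminals. The open clusters, the blocks and the core can be maintained in $\Otil(m)$ total time. The core starts without edges, uses a fixed pool of $O(k\log n)$ vertex names, and undergoes $O(m\log n)$ edge insertions and deletions.
\end{lemma}

\begin{proof}
Each vertex stores the name of its block, and each block stores its two ends. A search tree stores the capacity between each pair of adjacent blocks. Initially there is one block.

To add a terminal $x$, mark the clusters containing $x$ as open and cut the array at the ends of the intervals in $\cI(x)$. Whenever this splits a block, give the shorter piece a new name. For each edge incident to a renamed vertex, move its capacity from the old pair of names to the new pair. Such a move changes at most two capacities of the core, and an edge update changes one. A change of capacity is at most one deletion and one insertion.

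A vertex is renamed only when the size of its block at least halves, hence at most $\log_2n$ times. Only $O(m)$ edges are ever present, so there are $O(m\log n)$ moves in total.
\end{proof}

\subsection{Putting Everything Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We work in phases of $k$ updates, where $m^{2/3}\le k\le m/2$ is chosen below. Let $G_0$ be the graph at the start of the phase.

\paragraph{Data Structure.}
Apply Lemma~\ref{lem:many} to $G_0$. For each $i\le N$, let $K_i$ consist of one arbitrary vertex, the endpoints of the edges in $X_i$, and the endpoints of all edges updated so far in this phase. Then $|K_i|\le6k+1$. Maintain the core of $\cH_i$ for $K_i$ by Lemma~\ref{lem:core}, and a sparsifier of this core by Lemma~\ref{lem:sparsifier}. The changes to the cores depend only on the updates and the hierarchies, so they are oblivious to the random choices of the sparsifiers.

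\paragraph{Handling Updates.}
For each $i$, add both endpoints of the edge to $K_i$, and then insert or delete the edge. After the $k$-th update, start a new phase.

\paragraph{Handling Queries.}
Given $s\neq t$, draw $\Theta(\log n)$ indices $i$ independently and uniformly. For each of them, collect the following candidate cuts.
\begin{enumerate}
\item Every closed cluster $C$ of $\cH_i$ that separates $s$ and $t$. Its value is the stored number $c_{G_0}(C)$, which equals $c_G(C)$.
\item If $s$ and $t$ lie in different blocks, the cut between these blocks that Lemma~\ref{lem:solver} finds in the sparsified core. Its value is its capacity there.
\end{enumerate}
Return the least value $\hat\lambda$. Each side of the winning cut is a known list of nonempty intervals of the array, so it can be listed in time linear in its size.

\paragraph{Correctness.}
Each candidate is an $s$-$t$ cut of $G$ whose capacity is at most its value. Hence $\hat\lambda\ge\lambda$, where $\lambda=\lambda(s,t)$.

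For the upper bound, fix a minimum $s$-$t$ cut $S$ of the current graph $G$. Let $F_i$ be the set of edges of $G_0$ that cross $S$ and have an endpoint outside $K_i$. An edge of $F_i$ is not in $X_i$. It has not been updated either, so it is still in $G$. Lemma~\ref{lem:many} therefore gives
\[
\sum_{i=1}^N\sum_{f\in F_i}w_i(f)\le5\alpha N\,c_G(S)=5\alpha N\lambda.
\]
For at least half of the indices the inner sum is at most $10\alpha\lambda$, and with high probability we draw one of them. For this index, Lemma~\ref{lem:rounding} gives an $s$-$t$ cut $S^*$ of capacity at most $(1+10\alpha)\lambda$. If $S^*$ is a closed cluster, it is a candidate. If it is a union of blocks, the candidate from the core has value at most $4c_G(S^*)$, since the sparsifier and the solver each lose a factor of $2$. Thus $\hat\lambda\le4(1+10\alpha)\lambda=O(\log n)\cdot\lambda$.

\paragraph{Running Time.}
For each index drawn, a query inspects the $O(\log n)$ clusters that contain $s$ or $t$ and runs the solver on $\Otil(k)$ edges. So it takes $\Otil(k)$ time.

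By Lemmas~\ref{lem:sparsifier}, \ref{lem:many} and~\ref{lem:core}, the initialization and all updates of a phase take $\Otil(Nm)=O((m^2/k)\log^an)$ time, for some constant $a$. We charge this to the $k$ updates of the previous phase, or to preprocessing for the first phase. Within a phase, $m$ changes by at most a factor of $2$. Choose $k=\lceil m^{2/3}\log^bn\rceil$ for a constant $b\ge a$. Then the amortized update time is
\begin{equation}\label{eq:time}
O\bigl((m/k)^2\log^an\bigr)=O\bigl(m^{2/3}\log^{a-2b}n\bigr)=O(m^{2/3}),
\end{equation}
the query time is $\Otil(m^{2/3})$, and the preprocessing time is $\Otil(m^{4/3})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sparse}]
Maintain a sparsifier $G'$ of $G$ by Lemma~\ref{lem:sparsifier}, and run the data structure on $G'$. This loses a factor of $2$ in the ratio, and a cut reported for $G'$ has no larger capacity in $G$. The graph $G'$ has $\Otil(n)$ edges, and each update to $G$ causes $\Otil(1)$ updates to $G'$. A large enough $b$ in \eqref{eq:time} absorbs both polylogarithmic factors, giving update time $O(n^{2/3})$ and query time $\Otil(n^{2/3})$.
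\end{proof}

\subsection{Dynamic Min-Cut Against an Adaptive Adversary}

An adaptive adversary may choose each operation after seeing all earlier answers and cuts.

\begin{theorem}\label{thm:adaptive}
Theorem~\ref{thm:main} holds, with the same bounds, against an adaptive adversary.
\end{theorem}

The only change is the sparsifier. We use the same one that~\cite{CGH20} uses for this purpose.

\begin{lemma}[{\cite[Theorem~10.5 of the full version]{BBP22}}]\label{lem:adaptive}
For an $n$-vertex graph with polynomially bounded capacities, there is a data structure that processes edge insertions and deletions in $\Otil(1)$ amortized time and, on request, returns a sparsifier of the current graph in $\Otil(n)$ time. These guarantees hold with high probability against an adaptive adversary.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:adaptive}]
Store each core in the data structure of Lemma~\ref{lem:adaptive}, and request a sparsifier only when a query draws its index. A request takes $\Otil(k)$ time, so the time bounds are unchanged. The conclusions of Lemmas~\ref{lem:rounding} and~\ref{lem:many} hold for every cut and every sequence of updates, even if the adversary knows the hierarchies. The indices and the random choices of the solver are drawn afresh after the query is fixed. So the correctness proof is unchanged as well.
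\end{proof}

A recent preprint~\cite[Theorem~1.1]{PYZ26} maintains a sparsifier explicitly against an adaptive adversary, in $\Otil(1)$ amortized time. Using it for $G'$, and running Theorem~\ref{thm:adaptive} on $G'$, extends Corollary~\ref{cor:sparse} to adaptive adversaries, with the initial edges counted as insertions. None of the results above depends on this preprint.

\begin{thebibliography}{GRST21}

\bibitem[ABN11]{ABN11}
I.~Abraham, Y.~Bartal, and O.~Neiman.
Advances in metric embedding theory.
\emph{Advances in Mathematics}, 228, 2011.

\bibitem[ADK+16]{ADK16}
I.~Abraham, D.~Durfee, I.~Koutis, S.~Krinninger, and R.~Peng.
On fully dynamic graph sparsifiers.
In \emph{FOCS}, 2016.

\bibitem[AF09]{AF09}
R.~Andersen and U.~Feige.
Interchanging distance and capacity in probabilistic mappings.
arXiv:0907.3631, 2009.

\bibitem[AN19]{AN19}
I.~Abraham and O.~Neiman.
Using petal-decompositions to build a low stretch spanning tree.
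\emph{SIAM Journal on Computing}, 48, 2019.

\bibitem[Bar96]{Bar96}
Y.~Bartal.
Probabilistic approximation of metric spaces and its algorithmic applications.
In \emph{FOCS}, 1996.

\bibitem[Bar04]{Bar04}
Y.~Bartal.
Graph decomposition lemmas and their role in metric embedding methods.
In \emph{ESA}, 2004.

\bibitem[BBP+22]{BBP22}
A.~Bernstein, J.~van den Brand, M.~Probst Gutenberg, D.~Nanongkai, T.~Saranurak, A.~Sidford, and H.~Sun.
Fully-dynamic graph sparsifiers against an adaptive adversary.
In \emph{ICALP}, 2022. Full version: arXiv:2004.08432.

\bibitem[BCK+24]{BCK24}
J.~van den Brand, L.~Chen, R.~Kyng, Y.~P. Liu, S.~Meierhans, M.~Probst Gutenberg, and S.~Sachdeva.
Almost-linear time algorithms for decremental graphs: Min-cost flow from duality.
In \emph{FOCS}, 2024.

\bibitem[CGH+20]{CGH20}
L.~Chen, G.~Goranci, M.~Henzinger, R.~Peng, and T.~Saranurak.
Fast dynamic cuts, distances and effective resistances via vertex sparsifiers.
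In \emph{FOCS}, 2020. Theorem numbers refer to the arXiv version of May 2020.

\bibitem[CKL+22]{CKL22}
L.~Chen, R.~Kyng, Y.~P. Liu, R.~Peng, M.~Probst Gutenberg, and S.~Sachdeva.
Maximum flow and minimum-cost flow in almost-linear time.
In \emph{FOCS}, 2022.

\bibitem[Dah16]{Dah16}
S.~Dahlgaard.
On the hardness of partially dynamic graph problems and connections to diameter.
In \emph{ICALP}, 2016.

\bibitem[DP10]{DP10}
R.~Duan and S.~Pettie.
Connectivity oracles for failure prone graphs.
In \emph{STOC}, 2010.

\bibitem[FRT04]{FRT04}
J.~Fakcharoenphol, S.~Rao, and K.~Talwar.
A tight bound on approximating arbitrary metrics by tree metrics.
\emph{Journal of Computer and System Sciences}, 69, 2004.

\bibitem[GHK+26]{GHK26}
G.~Goranci, M.~Henzinger, P.~Kiss, A.~Momeni, and G.~Z\"ocklein.
Dynamic hierarchical $j$-tree decomposition and its applications.
arXiv:2601.09139, 2026.

\bibitem[GRST21]{GRST21}
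G.~Goranci, H.~R\"acke, T.~Saranurak, and Z.~Tan.
The expander hierarchy and its applications to dynamic graph algorithms.
In \emph{SODA}, 2021.

\bibitem[Haj26]{Haj26}
M.~Hajiaghayi.
Logarithmic embeddings into probabilistic spanning trees for distances and capacities.
arXiv:2611.05189, 2026.

\bibitem[Mad10]{Mad10}
A.~Madry.
Fast approximation algorithms for cut-based problems in undirected graphs.
In \emph{FOCS}, 2010.

\bibitem[Pen16]{Pen16}
R.~Peng.
Approximate undirected maximum flows in $O(m\,\mathrm{polylog}(n))$ time.
In \emph{SODA}, 2016.

\bibitem[PYZ26]{PYZ26}
M.~Probst Gutenberg, Y.-C. Yeh, and G.~Z\"ocklein.
Adaptive sparsifier revisited: $(1\pm\epsilon)$-approximate, fast, and simple.
arXiv:2612.15095, 2026.

\bibitem[R\"ac08]{Rac08}
H.~R\"acke.
Optimal hierarchical decompositions for congestion minimization in networks.
In \emph{STOC}, 2008.

\end{thebibliography}

\end{document}
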